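# Exact ORVB Ground States with a Fermi Surface in the Tight-Binding Model with Summable Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the odd-resonating-valence-bond (ORVB) superconductor, so far a mean-field proposal, is the exact ground state of a two-dimensional electron Hamiltonian. The Hamiltonian has absolutely summable couplings, conserves charge and spin, and is invariant under parity and time reversal. Over an interval of doping, its ground state is a spin singlet with off-diagonal long-range order and a Fermi surface of exactly free quasi-particles. With two-body interactions this state is unique at fixed electron number. With a four-body term there are exactly two ground states, and parity and time reversal are broken spontaneously. We also prove a constraint that excludes the originally proposed ORVB solution from the anti-ferromagnetic exchange model.

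---

The search for a theory of the cuprates [1] has produced many pairing schemes that are known only in mean-field theory. One is the ORVB scheme of Chau, Huang and Yu [2], in which nearest-neighbor singlets have odd parity and total momentum $\boldsymbol\pi=(\pi,\pi)$. From an approximate numerical solution of its gap equations, Chau and Huang [3] found a superconductor that keeps a Fermi surface and violates parity and time reversal. Such Bogoliubov Fermi surfaces have since been studied widely, again in mean-field theory [4], and residual interactions have been found to destabilize them [5].

The known exact constructions do not reach these states. On-site $\eta$ pairs can coexist with unpaired electrons, but the latter are solved only in one dimension [6]. Integrable superconductors with several Fermi surfaces have infinite-range interactions [7]. Number-conserving parent Hamiltonians of BCS states [8], and the recent exact pair density waves in flat bands [9], are frustration-free. Local frustration-free models are expected, and in several classes proved, to have no linearly dispersing modes [10].

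In this paper, we obtain the half-filled state of Ref. [3], and doped versions of it, as exact ground states with a nonzero Fermi velocity. To our knowledge this is the first proof of a spin-singlet Bogoliubov Fermi surface in a number-conserving two-dimensional model with summable interactions. Our interaction is built from bilinears that commute with the pair operator, an idea taken from Refs. [8,9]. The new step is an inequality showing that no other state can gain more kinetic energy at the Fermi surface than it loses in interaction energy. In pseudo-spin language this is a problem of metallic ferromagnetism [11], here with both a majority and a minority Fermi surface.

We first explain why the Hamiltonian of Ref. [3] has to be changed. Let

$$\hat\Delta_{r,r'}=c_{r\uparrow}c_{r'\downarrow}-c_{r\downarrow}c_{r'\uparrow},\qquad \hat\chi_{r,r'}=\sum_\sigma c^\dagger_{r\sigma}c_{r'\sigma},\tag{1}$$

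$$H_J=t\sum_{(r,r')}(\hat\chi_{r,r'}+h.c.)+\mu\sum_r n_r+J\sum_{(r,r')}{\bf S}_r\cdot{\bf S}_{r'},\qquad t\ne0 .\tag{2}$$

Write $(-1)^r=e^{i\boldsymbol\pi\cdot r}$. For a unit lattice vector $e$, let $\Delta_e$, $\chi_e$ and $1-\delta$ be the site averages of $(-1)^r\langle\hat\Delta_{r,r+e}\rangle$, $\langle\hat\chi_{r,r+e}\rangle$ and $\langle n_r\rangle$.

**(I)** *Every periodic state that minimizes the free energy per site of $H_J$, at any temperature, satisfies*

$${\rm Im}\,\chi_e=0,\qquad 2|t|\,|\Delta_e|^2\le\mu\delta\,|{\rm Re}\,\chi_e| .\tag{3}$$

The first relation is Bloch's theorem [12], and the second follows from a non-Abelian version of its proof. Put $\psi_r=(c_{r\uparrow},(-1)^rc^\dagger_{r\downarrow})^T$. Site-dependent $SU(2)$ rotations of $\psi_r$ leave the entropy and the $J$-term unchanged [2]. With Pauli matrices $\boldsymbol\tau$, the site averages of ${\rm Re}\langle\psi_r^\dagger\psi_{r+e}\rangle$ and ${\rm Im}\langle\psi_r^\dagger\boldsymbol\tau\psi_{r+e}\rangle$ are ${\rm Re}\,\chi_e$ and

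$${\bf I}=(-{\rm Im}\,\Delta_e,\ -{\rm Re}\,\Delta_e,\ {\rm Im}\,\chi_e).$$

The average ${\bf M}$ of $\langle\psi_r^\dagger\boldsymbol\tau\psi_r\rangle$ has $M_z=-\delta$.

Now apply $\psi_r\to e^{i\kappa(e\cdot r)\tau^z}U\psi_r$, with $U^\dagger\tau^zU={\bf n}\cdot\boldsymbol\tau$. Minimality gives

$$2t[(\cos\kappa-1){\rm Re}\,\chi_e-\sin\kappa\;{\bf n}\cdot{\bf I}]+\mu({\bf n}-\hat{\bf z})\cdot{\bf M}\ge0\tag{4}$$

for rational $\kappa/\pi$, and hence for all $\kappa$. The first-order terms give $I_z=0$ and $\mu M_x=\mu M_y=0$. If ${\bf n}$ is tilted by an angle $\alpha$ toward ${\bf I}$, the second-order terms give

$$-t\kappa^2\,{\rm Re}\,\chi_e-2t|\Delta_e|\kappa\alpha+\tfrac12\mu\delta\,\alpha^2\ge0 .$$

The discriminant of this form yields Eq. (3).

The proof also applies to mean-field minimizers, because $|\Delta|^2+|\chi|^2$ on each bond is invariant under the same rotations. The solution quoted in Ref. [3] has $\chi_e=\chi e^{i\phi}$ with $\chi\sin\phi\simeq-0.06$ and $\chi\cos\phi\simeq0$, together with $\Delta\simeq0.17$. It meets neither condition. At half filling, Eq. (3) forbids ORVB order in $H_J$ altogether.

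We now construct a Hamiltonian for which the ORVB state is the true ground state. We work on an $N\times N$ torus with $N$ even, and write $\bar k=\boldsymbol\pi-k$, $C_k=\cos k_x+\cos k_y$ and $S_k=\sin k_x+\sin k_y$. At $\mu=0$, with $\chi\cos\phi$ absorbed into $t>0$, the spectrum of Ref. [3] is

$$E_k=\epsilon_k\pm X_k,\qquad\epsilon_k=2tC_k,\qquad X_k=D|S_k|,\tag{5}$$

where $D=J\sqrt{\Delta^2+\chi^2\sin^2\phi}$. We treat $t,D>0$ as free parameters.

The regions $\nu S_k>0$, with $\nu=\pm$, will be called valleys. Put $k_{x,y}=u\pm v$, with $0\le u<\pi$ and $-\pi\le v<\pi$. Then $C_k=2\cos u\cos v$ and $S_k=2\sin u\cos v$, so that in valley $\nu$

$$x_k\equiv\epsilon_k/X_k=\nu\,(2t/D)\cot u .\tag{6}$$

The map $k\to\bar k$ preserves $\nu$ and $X_k$, and reverses $x_k$. The Fermi surfaces are $x_k=\pm1$, and we assume that no allowed momentum lies exactly on them. Where $S_k=0$ and $C_k\neq0$ we set $x_k=\pm\infty$. The $N$ momenta on the nodal line $C_k=S_k=0$ will not appear in the Hamiltonian, and we leave them empty throughout.

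Fix three smooth real functions:

- $f(x)$ is zero for $x\le-\frac12$ and positive for $x>-\frac12$, with $f(x)^2+f(-x)^2=1$.
- $g(x)$ equals 1 on $[-\frac12,\frac54]$, is positive on $(-\frac34,\frac32)$, and is zero elsewhere.
- $h(x)$ is even, not identically zero, and supported in $[-\frac12,\frac12]$.

For a compactly supported function $P$, define

$$\varphi_{\nu r}[P](k)=N^{-1}\sqrt{X_k}\,P(x_k)e^{ik\cdot r}\,1_{k\in\nu},\qquad c_{\nu r\sigma}[P]=\sum_k\varphi_{\nu r}[P](k)\,c_{k\sigma}.\tag{7}$$

Let $a=c[g(x)]$, $b=c[g(-x)]$ and $d=c[h]$. With spin indices contracted, set

$${\bf Q}_{\nu rr'}=(-1)^{r'}b^\dagger_{\nu r'}\boldsymbol\sigma a_{\nu r}+(-1)^rb^\dagger_{\nu r}\boldsymbol\sigma a_{\nu r'} .\tag{8}$$

Writing $|A|^2\equiv A^\dagger A$, our Hamiltonian is $H_0=H_1+\lambda W$, with

$$H_1=\sum_{k\sigma}e_kn_{k\sigma},\qquad e_k=\epsilon_k-X_k[f(x_k)^2-f(-x_k)^2],$$

$$W=\sum_{\nu,r,r'}w(r-r')\sum_{\alpha=x,y,z}|Q^\alpha_{\nu rr'}|^2 .\tag{9}$$

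Here $w$ is any even function with $w(r)\ge(1+|r|)^{-3}$, where $|r|$ is the distance on the torus.

Thus $H_0$ consists of the tight-binding band, a Hartree-like shift, and a two-body repulsion in the staggered spin channel. It conserves charge and is invariant under translations and spin rotations. It is also invariant under parity and time reversal, each of which exchanges the valleys.

For summable $w$, all its couplings are absolutely summable:

- The form factors in Eq. (7) are smooth functions of $u$ times $\sqrt{(\nu\cos v)_+}$. Their kernels therefore decay rapidly in $r_x+r_y$, and as $|r_x-r_y|^{-3/2}$.
- The function $e_k$ is $\cos v$ times a continuous, piecewise smooth function of $u$. Its kernel lies on $r_x-r_y=\pm1$ and decays as $|r|^{-2}$.

The pair operators of the two valleys are the spin singlets

$$B^\dagger_\nu=\sum_{k\in\nu}c^\dagger_{k\uparrow}c^\dagger_{\bar k\downarrow}.\tag{10}$$

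They commute with $H_1$, because $e_{\bar k}=-e_k$. The spin-lowering component $Q^-=(Q^x-iQ^y)/2$ is a combination of the operators

$$c^\dagger_{\bar p\downarrow}c_{k\uparrow}+c^\dagger_{\bar k\downarrow}c_{p\uparrow},$$

with $k$ and $p$ in one valley. The commutator of each of these with $B^\dagger_\nu$ cancels by antisymmetry. By spin symmetry, all of ${\bf Q}$ commutes with $B_\nu^\dagger$.

Moreover, $a$ contains no mode with $x_k<-\frac34$. So for any set $I$ of such modes, ${\bf Q}$ annihilates

$$|I;z_+,z_-\rangle=e^{z_+B^\dagger_++z_-B^\dagger_-}\prod_{(k,\sigma)\in I}c^\dagger_{k\sigma}|0\rangle .\tag{11}$$

These states are therefore exact eigenstates of $H_0$, with energies

$$E_I=\sum_{(k,\sigma)\in I}(\epsilon_k+X_k).\tag{12}$$

The lowest of them has $I=F$, the set of all modes with $x_k<-1$. Let $|F\rangle=|F;0,0\rangle$, which is a spin singlet. Let $M$ be the number of momenta with $|x_k|<1$ in one valley.

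**(II)** *There is a constant $\lambda_0$, depending only on $t,D,f,g,h$, such that for all large $N$*

$$H_0-E_F\ge(\lambda-\lambda_0)W\tag{13}$$

*on the whole Fock space. For $\lambda>\lambda_0$, the ground states are exactly the linear combinations of $(B^\dagger_+)^l(B^\dagger_-)^{l'}|F\rangle$ with $0\le l,l'\le M$.*

To prove this, put $\psi_{k1}=c_{k\uparrow}$ and $\psi_{k2}=c^\dagger_{\bar k\downarrow}$. For a function $\varphi(k)$ let $\psi_i(\varphi)=\sum_k\varphi(k)\psi_{ki}$, and define

$$m(\varphi)=\sum_i|\psi_i(\varphi)|^2,\qquad q(\varphi,\varphi')=\psi_1(\varphi)\psi_2(\varphi')+\psi_1(\varphi')\psi_2(\varphi).\tag{14}$$

Also let $q_0(\varphi)=\frac12q(\varphi,\varphi)$. Then $Q^-_{\nu rr'}=-q(\varphi_{\nu r}[g],\varphi_{\nu r'}[g])$.

For a single momentum, $m_k=1+n_{k\uparrow}-n_{\bar k\downarrow}$. Its spin-flipped partner is $m'_k=2-m_{\bar k}$. With $\xi_k=(\epsilon_k-X_k)f(x_k)^2$ we have $e_k=\xi_k-\xi_{\bar k}$, and therefore

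$$H_1-E_F=\sum_{x_k>1}\xi_k(m_k+m'_k)-\sum_{x_k<1}K_k[(m_k-1)+(m'_k-1)].\tag{15}$$

Here $K_k=-\xi_k$ lies between $0$ and $3D$, and is positive precisely for $-\frac12<x_k<1$.

The first sum is non-negative. The difficulty is in the second, since $m_k$ can equal 2. Let

$$W^\pm_\nu=\sum_{r,r'}(1+|r-r'|)^{-3}|Q^\pm_{\nu rr'}|^2,$$

so that $W\ge2\sum_\nu(W^+_\nu+W^-_\nu)$. We shall show that

$$\sum_{k\in\nu,\;x_k<1}K_k(m_k-1)\lesssim W^+_\nu+W^-_\nu ,\tag{16}$$

where $\lesssim$ hides a positive constant depending only on $t,D,f,g,h$. Eq. (16) and its spin-flipped copy give Eq. (13). We fix the valley, drop its index, and proceed in four steps.

*First*, for any $\varphi$ and any unit vector $\zeta$,

$$m(\varphi)-\|\varphi\|^2\le48\Big\{|q(\varphi,\zeta)|^2+\|\varphi\|^2\big(|q_0(\zeta)|^2+|q_0(\zeta)^\dagger|^2\big)\Big\}.\tag{17}$$

By homogeneity we may take $\|\varphi\|=1$. Then $m(\varphi)-1\le|q_0(\varphi)|^2$, the projector on double occupancy of $\varphi$.

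Write $\varphi=\alpha\zeta+\beta\varphi'$, with $\varphi'$ a unit vector orthogonal to $\zeta$. Anticommutation gives $\psi_i(\varphi')q(\varphi',\zeta)=-q_0(\varphi')\psi_i(\zeta)$, and so

$$|q_0(\varphi')|^2m(\zeta)\le2|q(\varphi',\zeta)|^2 .$$

Since $|q_0(\zeta)^\dagger|^2$ projects on the states with $\zeta$ empty, we have $1\le m(\zeta)+|q_0(\zeta)^\dagger|^2$. Hence

$$|q_0(\varphi')|^2\le2|q(\varphi',\zeta)|^2+|q_0(\zeta)^\dagger|^2 .$$

Bilinearity gives

$$\beta q(\varphi',\zeta)=q(\varphi,\zeta)-2\alpha q_0(\zeta),\qquad q_0(\varphi)=\alpha q(\varphi,\zeta)-\alpha^2q_0(\zeta)+\beta^2q_0(\varphi').$$

For every vector $\Psi$, the triangle inequality now yields

$$\|q_0(\varphi)\Psi\|\le4\big(\|q(\varphi,\zeta)\Psi\|+\|q_0(\zeta)\Psi\|+\|q_0(\zeta)^\dagger\Psi\|\big).$$

Squaring proves Eq. (17).

*Second*, we make the standard decomposition into dyadic shells around the Fermi surface. Choose a smooth real $\theta$, supported in $[1,4]$, with $\sum_{\ell=1,2,4,\dots}\theta(\ell y)^2=1$ for $0<y\le\frac32$. Put

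$$P_\ell(x)=f(x)\sqrt{1-x}\;\theta(\ell(1-x)).$$

Then $\sum_\ell X_kP_\ell(x_k)^2=K_k$ for $x_k<1$. By Parseval's identity, the left side of Eq. (16) equals

$$\sum_{\ell,r}\big\{m(\varphi_r[P_\ell])-\|\varphi_r[P_\ell]\|^2\big\}.$$

As reference orbitals we take $\zeta_R=\varphi_R[h]/\|\varphi_R[h]\|$. The denominator has a positive limit as $N\to\infty$. We apply Eq. (17) to each term and average over the site $R$ with weight $\rho_\ell(r-R)/Z_\ell$, where

$$\rho_\ell(r)=(1+|r|/\ell)^{-4},\qquad Z_\ell=\sum_r\rho_\ell(r)\gtrsim\min(\ell,N)^2 .$$

Since $\sum_\ell\|\varphi_r[P_\ell]\|^2\le3D$, the left side of Eq. (16) is

$$\lesssim\sum_{\ell,r,R}\frac{\rho_\ell(r-R)}{Z_\ell}|q(\varphi_r[P_\ell],\zeta_R)|^2+\sum_R\big(|q_0(\zeta_R)|^2+|q_0(\zeta_R)^\dagger|^2\big).\tag{18}$$

*Third*, we use the smallness of the kinetic energy near the Fermi surface. Fix $\Psi$ and $R$, and let $\Phi(r)=q(\varphi_r[g],\zeta_R)\Psi$. Because $g=1$ on the support of $P_\ell$,

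$$q(\varphi_r[P_\ell],\zeta_R)\Psi=(T_\ell\Phi)(r),$$

where $T_\ell$ is the Fourier multiplier with symbol $P_\ell(\nu(2t/D)\cot u)$. This symbol is a smooth periodic function of $k_x+k_y$. Its derivatives of order $n=0,1,2$ are $\lesssim\ell^{\,n-1/2}$. We claim that

$$\sum_r\rho_\ell(r-R)\|T_\ell\Phi(r)\|^2\lesssim\ell^{-1}\sum_r\rho_\ell(r-R)\|\Phi(r)\|^2 .\tag{19}$$

Take $R=0$. As $T_\ell$ is self-adjoint, duality reduces the claim to the same bound with the weight $1/\rho_\ell$. The squared norm with that weight is equivalent to

$$\|\hat\Phi\|^2+\ell^{-4}\sum_{a=x,y}\|\nabla_a^2\hat\Phi\|^2,$$

and it also controls $\ell^{-2}\|\nabla_a\hat\Phi\|^2$. Here $\nabla_a$ is the difference quotient in $k_a$ with step $2\pi/N$. In real space it multiplies by a factor of modulus between $2|r_a|/\pi$ and $|r_a|$. Difference quotients of the symbol are bounded by its derivatives, so the Leibniz rule gives Eq. (19).

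Next we sum over the shells:

$$\sum_\ell\frac{\rho_\ell(r)}{\ell Z_\ell}\lesssim(1+|r|)^{-3}.$$

Indeed, the terms with $\ell\le1+|r|$ are $\lesssim\ell(1+|r|)^{-4}$, and the remaining terms are $\lesssim\ell^{-3}+\ell^{-1}N^{-2}$. The first sum in Eq. (18) is therefore

$$\lesssim\sum_{r,R}(1+|r-R|)^{-3}|q(\varphi_r[g],\zeta_R)|^2 .\tag{20}$$

*Fourth*, we remove the reference orbitals. Since $g=1$ on the support of $h$, and $h(\nu(2t/D)\cot u)$ is smooth,

$$\zeta_R=\sum_{r'}\eta(R-r')\varphi_{r'}[g],\qquad|\eta(r)|\lesssim(1+|r|)^{-6}.$$

We insert this expansion and use the Cauchy–Schwarz inequality, together with

$$\sum_R(1+|r-R|)^{-3}(1+|R-r'|)^{-6}\lesssim(1+|r-r'|)^{-3}.$$

This shows that both Eq. (20) and $\sum_R|q_0(\zeta_R)|^2$ are $\lesssim W^-$. Since $h$ is even, $q_0(\zeta_R)\propto d_{R\uparrow}d^\dagger_{R\downarrow}$, whose adjoint is its own spin-flipped image up to a sign. Hence $\sum_R|q_0(\zeta_R)^\dagger|^2\lesssim W^+$. This proves Eqs. (16) and (13).

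It remains to identify the ground states. Let $\Psi$ be one, with $\lambda>\lambda_0$. The argument above shows that both $W$ and the first sum in Eq. (15) annihilate $\Psi$. So the modes with $x_k>1$ are empty and those with $x_k<-1$ are full.

Fourier transformation of $Q^-\Psi=0$ gives

$$(c^\dagger_{\bar p\downarrow}c_{k\uparrow}+c^\dagger_{\bar k\downarrow}c_{p\uparrow})\Psi=0$$

for all $k,p$ in one valley with $-\frac34<x_k,x_p<\frac32$. The spin-flipped equation holds as well. Taking $k=p$ excludes $m_k=2$ and $m'_k=2$ in this range. Eq. (15) then forces $m_k=m'_k=1$ for $-\frac12<x_k<1$, and hence $m_k=1$ for all $|x_k|<1$.

Each of these slots $(k\!\uparrow,\bar k\!\downarrow)$ is thus either empty or holds a pair. For $k\ne p$, the equation above says that $\Psi$ is symmetric under exchange of the slots $k$ and $p$. The spin-flipped equation says the same for $\bar k$ and $\bar p$. The ranges $(-\frac34,1)$ and $(-1,\frac34)$ overlap, so $\Psi$ is symmetric in all $M$ slots of each valley. This proves (II).

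Next, we lock the two valleys into the ORVB pattern. For real $\gamma$, let

$$G_\gamma(r)=e^{-\gamma}d^\dagger_{-r\downarrow}d_{+r\uparrow}-e^{\gamma}d^\dagger_{+r\downarrow}d_{-r\uparrow},\tag{21}$$

where the first index is the valley. With $[\,\cdot\,]_s$ denoting the average over all spin rotations, define

$$V_0=\sum_r\big[|G_0(r)|^2\big]_s,\qquad V_\gamma=\sum_{|r-r'|=1}\big[|G_\gamma(r)G_{-\gamma}(r')|^2\big]_s\quad(\gamma\neq0).\tag{22}$$

The last sum runs over ordered pairs. All the $G$'s commute. Parity sends $G_\gamma(r)$ to $-G_{-\gamma}(-r)$, and complex conjugation sends it to $-G_{-\gamma}(r)$. So $H=H_0+\lambda'V_\gamma$ keeps all the symmetries listed for $H_0$.

**(III)** *Let $\lambda>\lambda_0$, $\lambda'>0$, $N$ large and $0<j<2M$. In the sector with $2j$ more electrons than $|F\rangle$, the ground-state space of $H$ is spanned by*

$$|j,\pm\rangle=(e^{\pm\gamma}B^\dagger_+-e^{\mp\gamma}B^\dagger_-)^j|F\rangle .\tag{23}$$

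*It is one-dimensional for $\gamma=0$ and two-dimensional otherwise. The states $|I;ze^{\pm\gamma},-ze^{\mp\gamma}\rangle$ remain eigenstates with the energies (12).*

From $[d_{\nu r\uparrow},B^\dagger_\nu]=(-1)^rd^\dagger_{\nu r\downarrow}$ we get

$$G_\gamma(r)|I;z_+,z_-\rangle=(-1)^r(e^{-\gamma}z_++e^\gamma z_-)\,d^\dagger_{-r\downarrow}d^\dagger_{+r\downarrow}|I;z_+,z_-\rangle .\tag{24}$$

Thus $G_0$, or $G_\gamma G_{-\gamma}$, annihilates the states named last in (III). Their span is invariant under spin rotations, so $V_\gamma$ annihilates them too. Since $V_\gamma\ge0$, the ground states of $H$ are those of $H_0$ that lie in the kernel of $V_\gamma$. These are singlets, so the spin average may be dropped.

Write such a state as

$$\sum_{l,l'}A_{l,l'}\frac{(B^\dagger_+)^l(B_-^\dagger)^{l'}}{l!\,l'!}|F\rangle .$$

For $\gamma\ne0$, applying Eq. (24) twice produces the factor $z_+^2+2\cosh2\gamma\,z_+z_-+z_-^2$, together with four operators $d^\dagger_\downarrow$. For large $N$ these create four independent orbitals, and they block two slots in each valley. The resulting vectors, with $l$ and $l'$ pairs in the two valleys, are mutually orthogonal and are nonzero precisely for $l,l'\le M-2$. The kernel is therefore given by

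$$A_{l+2,l'}+2\cosh2\gamma\;A_{l+1,l'+1}+A_{l,l'+2}=0,\qquad0\le l,l'\le M-2 .$$

At fixed electron number this recurrence has exactly two independent solutions, which are the states (23). For $\gamma=0$ the same argument gives $A_{l+1,l'}+A_{l,l'+1}=0$, which has one solution. This proves (III).

We now read off the physical properties. The ground-state energy does not depend on $j$, so the product state $|F;z_+,z_-\rangle$ with $z_\pm=\pm ze^{\pm\gamma}$ is also a ground state. Put

$$p_\nu=\frac{|z_\nu|^2}{1+|z_\nu|^2},\qquad y_\nu=\frac{z_\nu}{1+|z_\nu|^2}.$$

For $|x_k|<1$ we have $\langle n_{k\uparrow}+n_{k\downarrow}\rangle=2p_\nu$ and $\langle c_{\bar k\downarrow}c_{k\uparrow}\rangle=y_\nu$. As $N\to\infty$, for $e$ along either positive axis,

$$\Delta_e=-is(y_+-y_-),\qquad{\rm Im}\,\chi_e=s(p_+-p_-),\qquad\delta=\delta_0(1-p_+-p_-).\tag{25}$$

Here $s=4D/(\pi^2\sqrt{D^2+4t^2})$ is the zone average of $\frac12|S_k|1_{|x_k|<1}$, and $\delta_0=1-\frac2\pi\arctan(2t/D)$ is the fraction of the zone with $|x_k|<1$. Every doping with $|\delta|<\delta_0$ is attained. The on-site pair amplitude is proportional to $y_++y_-$, which vanishes for $\gamma=0$ and at half filling.

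At half filling, $|z|=1$, and Eq. (25) gives $|\Delta_e|=s/\cosh\gamma$ and ${\rm Im}\,\chi_e=s\tanh\gamma$. This is exactly the $\mu=0$ mean-field state of Ref. [3]. In that state the pseudo-spins of the paired slots point in opposite directions in the two valleys, which is the condition $z_+z_-^*=-1$. There is no conflict with Eq. (3), because the added terms are not invariant under the site-dependent rotations.

The order persists at fixed electron number. For $\gamma=0$, the expectation of the operator moving a pair between two distinct slots in the state (23) is $j(2M-j)/[2M(2M-1)]$, times the product of their valley signs. Therefore

$$\lim_{N\to\infty}N^{-4}\Big\langle\Big|\sum_r(-1)^r\hat\Delta_{r,r+e}\Big|^2\Big\rangle=s^2\big(1-\delta^2/\delta_0^2\big)>0 .\tag{26}$$

For $\gamma\neq0$, parity and time reversal each exchange $|j,+\rangle$ and $|j,-\rangle$. The two families of product states have opposite values of ${\rm Im}\,\chi_e$, and each has $n_k\ne n_{-k}$. This violation is spontaneous, and it cannot be removed by a gauge transformation.

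Finally, we turn to what photoemission would see. By Eq. (12), any number of quasi-particles and quasi-holes near the Fermi surface form an exact eigenstate, with the energies of Eq. (5) and no interaction between them. Their velocity is nonzero except at the ends of the Fermi lines, on the nodal line.

Projecting $c^\dagger_{k\sigma}|F;z_+,z_-\rangle$ and $c_{k\sigma}|F;z_+,z_-\rangle$ on these eigenstates gives a sharp pole at $\epsilon_k+X_k$ for $-\infty<x_k<-\frac34$. Its weight is at least $1-p_\nu$. The occupation number jumps by $2(1-p_\nu)$ at $x_k=-1$ and by $2p_\nu$ at $x_k=1$. For $\gamma\ne0$ these jumps differ between $k$ and $-k$.

The straight Fermi lines and the nodal line of Eq. (5) are not essential. Take instead

$$\epsilon_k=2t_x\cos k_x+2t_y\cos k_y,\qquad X_k=D,\qquad t_x>t_y>0,\qquad0<D\le t_x-t_y,$$

with valleys $\nu\sin k_x>0$. The proofs of (II) and (III) used only the behavior under $k\to\bar k$ and $k\to-k$, and the smoothness of the symbols $P_\ell(x_k)$ and $h(x_k)$ on a valley. These properties still hold, because $|x_k|\ge2$ wherever $\sin k_x=0$.

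In this version the bond order lies along $x$. The Fermi surface is curved and has nonzero velocity everywhere. All form factors decay faster than any power, so the only tail is $w(r)\sim|r|^{-3}$, the range of a dipolar interaction.

To conclude, the ORVB solution of Ref. [3] is not an equilibrium state of the exchange model, but the phase that it describes exists as an exact ground state. Our results are limited in three ways. The Hamiltonian is designed, with power-law tails, and we have not evaluated $\lambda_0$. Statements (II) and (III) concern zero temperature. Away from half filling, our coherence factors are constant in each valley, unlike those of the $\mu\ne0$ mean-field theory. Whether a strictly finite-range Hamiltonian has these ground states is not settled here.
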